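# On Fair Division in Large Markets with Submodular Utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Indivisible items are to be divided among agents with monotone submodular utilities and arbitrary weights, and the objective is Nash social welfare. Unless P = NP, no polynomial-time algorithm has a ratio below $e/(e-1)\approx1.582$. We show that this is the exact threshold in large markets. There is an absolute constant $\delta_0>0$ such that the ratio $e/(e-1)+\varepsilon$ is achievable, for every $\varepsilon>0$ and any number of agents, whenever no item is worth more than a $\delta_0$-fraction of an agent's share. The proof gives a rounding procedure that loses nothing to the concavity of the objective. Additive utilities behave differently: for them, items of relative size $\delta$ cause a loss of $\Omega(\delta^2)$, and of $\Omega(\delta)$ if there are utility caps.

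## 1 Introduction

A set $G$ of $m$ indivisible items is to be divided among $n$ agents. Agent $i$ has a weight $w_i>0$, where $\sum_i w_i=1$, and a monotone submodular utility function $f_i$ with $f_i(\emptyset)=0$ and $f_i(G)>0$. Utilities are integers and are given by a value oracle. The *Nash social welfare* of an allocation $A=(A_1,\dots,A_n)$ is
$$\mathrm{NSW}(A)=\prod_i f_i(A_i)^{w_i},$$
and OPT denotes its maximum. Let $\nu_i=\max_j f_i(\{j\})$. We call the market *$\delta$-large* if at least one of the following holds:

- (L1) $\nu_i\le\delta\,w_i f_i(G)$ for all $i$;
- (L2) some optimal allocation $O$ satisfies $\nu_i\le\delta f_i(O_i)$ for all $i$.

For equal weights, (L1) is the definition of Chaudhury et al. [6].

Most of the earlier work concerns additive utilities. Cole and Gkatzelis [8] gave the first constant ratio. Barman et al. [2] reached $e^{1/e}$, Feng and Li [9] obtained the same ratio with weights, and Viswanathan [17] went slightly below it for equal weights. Chaudhury et al. [6] extended the ratio $e^{1/e}$ to goods with several copies and agents with utility caps. For $\delta$-large markets without caps they proved a ratio of $1+O(\delta)$.

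Less is known for submodular utilities. Li and Vondrák [15] gave the first constant ratio, and Bei et al. [3] obtained $3.56+\varepsilon$ with weights. Garg et al. [11] showed that $e/(e-1)$ cannot be beaten, and matched this bound for a constant number of agents. We match it for any number of agents in large markets.

**Theorem 1.** *There are a constant $\delta_0>0$ and a randomized algorithm with the following property. Given a $\delta_0$-large market and $\varepsilon>0$, it runs in time polynomial in the input size and $1/\varepsilon$, and with probability at least $1/2$ it returns an allocation with $\mathrm{NSW}\ge(1-1/e-\varepsilon)\,\mathrm{OPT}$.*

The point is that $\delta_0$ does not depend on $\varepsilon$. Known methods [5, 7] give $1-1/e-O(\delta)$: one computes a fractional allocation worth $1-1/e$ of the optimum and rounds it. The rounding makes the utilities fluctuate, and because the logarithm is concave, the fluctuations cause a loss that the fractional solution has no slack to cover.

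We round in two stages. The first stage hands out almost all of every item at random. In the second stage, unlucky agents claim more of what is left and lucky agents claim less. Once they are corrected, the fluctuations of the first stage turn into a gain, and this gain pays for the final rounding.

We do not settle the problem for markets that are not large, and our constant $\delta_0$ is very small.

Section 2 describes and analyzes the algorithm and extends Theorem 1 to all power means. Section 3 shows that the ratio is optimal in large markets. Section 4 shows that for additive utilities the dependence on $\delta$ cannot be removed.

## 2 Algorithm and Analysis

We write $f(j\mid T)=f(T+j)-f(T)$ and $\gamma=1-1/e$. A *fractional allocation* is a matrix $x\ge0$ with $\sum_i x_{ij}\le1$ for all $j$.

The multilinear extension of $f$ is $F(p)=\mathbb E f(R)$, where $R$ contains each item $j$ independently with probability $p_j$. For monotone submodular $f$, it is linear in each coordinate and concave along nonnegative directions. It is convex along any direction that raises one coordinate and lowers another.

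### 2.1 A Reduction to a Rounding Problem

We use a relaxation of Calinescu et al. [5]. Let $P$ be the polytope of all pairs $(x,V)$ such that $x$ is a fractional allocation, $0\le V_i\le f_i(G)$, and
$$V_i\le f_i(T)+\sum_j x_{ij}\,f_i(j\mid T)\qquad\text{for all } i \text{ and all } T\subseteq G.\tag{1}$$

**Lemma 2.** *In a $\delta_0$-large market, $P$ contains a point with $\prod_i V_i^{w_i}\ge\mathrm{OPT}$ and $\nu_i\le\delta_0V_i$ for all $i$.*

*Proof.* By submodularity, every integral allocation together with its utilities is a point of $P$. This settles case (L2). In case (L1), let $(x,V)$ maximize $\sum_i w_i\ln V_i$ over $P$. Move towards the allocation that gives everything to agent $i$. The derivative of the objective is $w_if_i(G)/V_i-1$, and it cannot be positive. Hence $V_i\ge w_if_i(G)$. ∎

The main work is the following guarantee for individual agents. For Theorem 1 we use it with $U=\ln$.

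**Theorem 3.** *Let $U:(0,\infty)\to\mathbb R$ be concave and twice continuously differentiable with $U'>0$. There is a $\delta>0$, depending only on $U$, with the following property. If $(x,V)\in P$ and $\nu_i\le\delta V_i$ for all $i$, then there is a random allocation $A$ with*
$$\mathbb E\,U\big(f_i(A_i)/V_i\big)\ge U(\gamma)\qquad\text{for every agent } i.$$

For the proof we make the following normalizations.

- We scale $U$ so that $U'(1)=1$, and we scale $f_i$ so that $V_i=1$.
- We raise $x$ until $\sum_i x_{ij}=1$ for all $j$.
- We replace $f_i$ by $\min(f_i,2)$. This preserves (1): the constraint is trivial if $f_i(T)\ge1$, and it is unchanged otherwise.

### 2.2 Two Tools

The first tool rounds a fractional allocation without lowering any multilinear extension in expectation. It combines the cycle cancellation of Chekuri et al. [7] with pipage rounding [1, 5].

**Lemma 4.** *For each agent $i$, let $g_i$ be a monotone submodular function with marginal values at most $\Delta$ and multilinear extension $\Gamma_i$. For every fractional allocation $p$ there is a random allocation $A$ such that, for all $i$, $\mathbb E g_i(A_i)\ge\Gamma_i(p_i)$ and always $g_i(A_i)\ge\Gamma_i(p_i)-2\Delta$.*

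*Proof.* Consider the bipartite graph of pairs $(i,j)$ with $0<p_{ij}<1$. We first make it a forest. If an edge has $\partial_j\Gamma_i(p_i)=0$, we set $p_{ij}=0$.

If there is no such edge, take a cycle $i_1,j_1,\dots,i_k,j_k$ and move an amount $\lambda a_l$ of item $j_l$ from $i_l$ to $i_{l+1}$, for all $l$. Choose the $a_l>0$ so that the derivative with respect to $\lambda$ at $0$ vanishes for $i_2,\dots,i_k$. Choose the sign of $\lambda$ so that $i_1$ does not lose to first order. By convexity no $\Gamma_i$ decreases, and we move until an edge disappears.

Now root every tree at an agent and process the agents from the top down. When we reach agent $i$, it has been decided whether $i$ receives its parent item, and we set that coordinate to $0$ or $1$ accordingly. We then round the coordinates of its child items, preserving their expectations:

- A fractional coordinate with zero derivative is rounded by a coin flip.
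- If two fractional coordinates have positive derivatives, we move them in opposite directions along the line on which the derivative of $\Gamma_i$ is zero. We go to a random end of the feasible segment. By convexity, $\Gamma_i$ does not decrease at either end.
- The last fractional coordinate is rounded by a coin flip.

If $i$ does not take the child item $j$, then $j$ goes to its child $k$ with probability $p_{kj}/(1-p_{ij})$. So every agent receives its parent item with the right probability.

Only two steps can lower $\Gamma_i$: the decision on the parent item and the last coin flip. Each preserves the expectation and loses at most $\Delta$. Unassigned items are given out arbitrarily. ∎

The second tool bounds moments by means of the Efron–Stein inequality [4].

**Lemma 5.** *Let $f$ be monotone submodular with $f(\emptyset)=0$, values at most $2$, and marginal values at most $\delta\le1$. Let $R$ contain each $j$ independently with probability $p_j$. Put $m_j=f(j\mid R-j)$ and $q=\sum_jp_j\,\mathbb Em_j^2$. Then*
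$$\operatorname{Var}f(R)\le\sum_jp_j(1-p_j)\,\mathbb Em_j^2\le q\le2\delta,\qquad \mathbb E\big(f(R)-\mathbb Ef(R)\big)^4\le20\,\delta q.$$

*Proof.* The first inequality is the Efron–Stein inequality. By submodularity, $\sum_{j\in R}m_j\le f(R)\le2$. Hence $\sum_{j\in R}m_j^2\le2\delta$, and the expectation of this sum is $q$.

Let $X=(f(R)-\mathbb Ef(R))^2$. Removing an item $j\in R$ changes $X$ by at most $m_j(2\sqrt X+\delta)$. Applying Efron–Stein to $X$ gives
$$\operatorname{Var}X\le\mathbb E\sum_{j\in R}m_j^2(8X+2\delta^2)\le16\delta q+2\delta^2q.$$
Finally, $(\mathbb EX)^2\le q^2\le2\delta q$. ∎

### 2.3 The Algorithm

There are three constants $\tau,\rho,\delta$, chosen in this order. Let $\kappa$ be the maximum of $|U''|/2$ on $[1/4,2]$. Fix $\tau\in(0,10^{-3}]$ with $3\kappa\tau\le1/50$, and put $t=1-\tau$. The constants $\rho\le\tau^2/36$ and $\delta\le\rho^2$ are fixed in the analysis. Constants hidden in $O(\cdot)$ depend only on $U$ and $\tau$. Those in $O_\rho(\cdot)$ may also depend on $\rho$.

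Let $\varphi(y)=-\ln(1-y)$ for $y\le0.9$, continued linearly with slope $10$. Let $\psi$ agree with $U$ on $[\tau/12,\infty)$ and continue along its tangent to the left. Let $\operatorname{clip}(y)$ be the point of $[-\rho,\rho]$ closest to $y$. For an item $j$, let $\sigma_j=\sum_ix_{ij}^2$.

1. Every item $j$ independently chooses one agent, namely $i$ with probability $x_{ij}$. Let $S_i$ be the set of items that choose $i$. Put
$$Y_i=F_i(t\mathbf 1_{S_i}),\qquad Z_i=\varphi(Y_i),\qquad \mu_i=\mathbb EY_i=F_i(tx_i).$$

2. If $\mu_i>0.7$, put $d_i=0$. Otherwise put $d_i=\operatorname{clip}(b_i-Z_i)$, where the number $b_i$ is such that $\mathbb Ed_i=0$. The *rate* of agent $i$ is $r_i=\tau+d_i$.

3. Define
$$\eta_{ij}=\sqrt\delta\,\sigma_j-\sum_{k\ne i,\ x_{kj}\le1/2}\frac{x_{kj}\,d_k}{1-x_{kj}},\qquad z_{ij}=x_{ij}(r_i+\eta_{ij}),\qquad p_{ij}=1-\big(1-t\,\mathbf 1[j\in S_i]\big)e^{-z_{ij}}.$$

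4. Round $p$ by Lemma 4 with $g_i=\psi\circ f_i$. These functions are monotone submodular because $\psi$ is concave and increasing.

An agent that collects items at the rates $x_i$ for time $s$ can expect utility at least $1-e^{-s}$. So $Z_i$ measures the progress of the first stage in units of time, and the rate $r_i$ is chosen to make $Z_i+r_i$ almost constant. The terms $\eta_{ij}$ spread the extra demand of each agent over the other agents.

**Lemma 6.** *We have $|\eta_{ij}|\le3\rho$ and $r_i+\eta_{ij}\in[\tau/2,2\tau]$, and $p$ is a fractional allocation.*

*Proof.* The first two claims follow from $|d_k|\le\rho$ and $\sqrt\delta\le\rho$. In $\sum_iz_{ij}$, the terms $d_k$ with $x_{kj}\le1/2$ cancel. An agent with $x_{kj}>1/2$ has $x_{kj}\le2x_{kj}^2$. Hence $\sum_iz_{ij}\le\tau+3\rho\sigma_j$. Since $1-e^{-z}\le z-z^2/3$ on $[0,1]$,
$$\sum_ip_{ij}\le t+\sum_i(1-e^{-z_{ij}})\le t+\tau+3\rho\sigma_j-\tau^2\sigma_j/12\le1.\qquad∎$$

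### 2.4 Analysis of the Approximation Factor

We fix an agent $i$ and drop its index. Let $R_0$ keep each item of $S$ independently with probability $t$. Then $R_0$ contains each $j$ independently with probability $tx_j$. All gains and losses are measured in terms of
$$Q=\sum_jx_j\,\mathbb E f(j\mid R_0-j)^2 .$$
By Lemma 5, $Q\le2\delta/t\le3\delta$.

The function $\hat f(S)=F(t\mathbf 1_S)$ is monotone submodular. Its marginal values are
$$m_j(S)=\hat f(j\mid S-j)=t\,\mathbb E[f(j\mid R_0-j)\mid S].$$
By Jensen's inequality, $\sum_jx_j\mathbb Em_j(S)^2\le Q$. Since $Y=\hat f(S)$, Lemma 5 yields
$$\operatorname{Var}Y\le Q,\qquad\mathbb E(Y-\mu)^4\le20\,\delta Q,\qquad\mathbb Ed^2\le100\,Q.\tag{2}$$
The last bound holds because $d$ has mean zero and is a $10$-Lipschitz function of $Y$.

The next lemma contains the gain. On average the first stage makes more than $t$ units of progress, and the rate removes almost all of the variance.

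**Lemma 7.** *Let $\mu\le0.7$ and $\bar s=\mathbb E(Z+r)$. If $\delta$ is small enough, then*
$$1+Q/3\le\bar s\le1.4,\qquad \mu\ge1/2,\qquad \operatorname{Var}(Z+r)=O_\rho(\delta Q).$$

*Proof.* Let $S^s$ contain each $j$ independently with probability $sx_j$. Then
$$\mathbb EZ=\int_0^1\mathbb E\,\Lambda(S^s)\,ds,\qquad\text{where}\quad\Lambda(S)=\sum_jx_j\big(\varphi(\hat f(S+j))-\varphi(\hat f(S-j))\big)\ge0 .$$

Fix a set $S$ with $\hat f(S)\le0.8$. Put $D=1-\hat f(S)$ and $u_j=m_j(S)/D\le5\delta$. Average (1) over the random subset $T$ of $S$ that keeps each item with probability $t$. This gives
$$\sum_jx_j\big(1-t\,\mathbf 1[j\in S]\big)u_j\ge t.$$
For $j\notin S$, the difference in $\Lambda(S)$ is $-\ln(1-u_j)\ge u_j+u_j^2/2$. For $j\in S$, it is $\ln(1+u_j)\ge u_j-u_j^2/2\ge(1-t)u_j+u_j^2/2$. As $D\le1$, we get
$$\Lambda(S)\ge t+\tfrac12\sum_jx_jm_j(S)^2 .$$

The right side and the indicator of $\hat f(S)\le0.8$ are both non-increasing in $S$. By Harris' inequality [4] they are positively correlated. By (2), $\Pr[\hat f(S^s)>0.8]\le\Pr[Y>0.8]=O(\delta Q)$.

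Moreover $m_j(S)\ge t\,f(j\mid S-j)$, and for $s\le t$ the set $S^s$ can be coupled to be a subset of $R_0$. So $\sum_jx_j\mathbb Em_j(S^s)^2\ge t^2Q$ for $s\le t$. Altogether
$$\mathbb EZ\ge\big(1-O(\delta Q)\big)\big(t+t^3Q/2\big)\ge t+Q/3,$$
and hence $\bar s=\tau+\mathbb EZ\ge1+Q/3$.

By (2), $\mathbb E|Z-\varphi(\mu)|\le10\sqrt Q=O(\sqrt\delta)$. This gives $\bar s\le1.4$ and $\mu\ge1/2$. It also gives $|\operatorname{clip}(b-\varphi(\mu))|\le10\sqrt Q$, and so $|b-\varphi(\mu)|\le\rho/2$ for small $\delta$.

The absolute value of $Z+d-b$ is $\max(0,|Z-b|-\rho)$. It is at most $|Z-\varphi(\mu)|$, and it is zero unless $|Z-\varphi(\mu)|>\rho/2$. Therefore
$$\operatorname{Var}(Z+r)\le4\rho^{-2}\,\mathbb E(Z-\varphi(\mu))^4=O_\rho(\delta Q).\qquad∎$$

We turn to the second stage and condition on the outcome of Step 1. For a vector $v\ge0$, let $R(v)$ be the union of $R_0$ and a set that contains each $j$ independently with probability $1-e^{-v_j}$. Let $\Phi(v)=\mathbb Ef(R(v))$. Then
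$$\Phi(0)=Y,\qquad\Phi(z)=F(p),\qquad\partial_j\Phi(v)=\mathbb Ef(j\mid R(v))\ge0,$$
and all second derivatives of $\Phi$ are non-positive. Define
$$H^r(v)=\int_0^1e^{r(s-1)}\,\nabla\Phi(sv)\,ds,\qquad c_j=x_jH_j^\tau(\tau x),\qquad W=\sum_jc_j\eta_j^2 .$$
The vector $H^r$ is a continuous version of the gradient of the potential of Filmus and Ward [10]. The numbers $c_j\ge0$ depend only on $S_i$ and are non-increasing in $S_i$. They satisfy $\sum_jc_j\le\Phi(\tau x)/\tau\le2/\tau$.

The next lemma says that the other agents affect agent $i$ linearly, up to second-order terms.

**Lemma 8.** *We have $F(p)\ge a+N$, where $a=1-(1-Y)e^{-r}$ and $N$ satisfies*
$$N^2=O(W),\qquad\Big|N-\sum_jc_j\eta_j\Big|=O\big(|d|\sqrt W+W\big).$$

*Proof.* Averaging (1) over $T=R(v)$ gives $\Phi(v)+x\cdot\nabla\Phi(v)\ge1$. Hence
$$\frac{d}{ds}\Big[e^{r(s-1)}\big(\Phi(sz)-1\big)\Big]\ge e^{r(s-1)}\,(z-rx)\cdot\nabla\Phi(sz).$$
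Integrating over $[0,1]$ gives $F(p)\ge a+N$ with $N=\sum_jx_j\eta_jH^r_j(z)$.

Let $v$ be any point of the segment from $\tau x$ to $z$. Then $v\ge\tau x/2$ by Lemma 6. Since $\partial_j\Phi$ is non-increasing,
$$J_j(v):=x_j\int_0^1\partial_j\Phi(sv)\,ds\le2x_j\int_0^{1/2}\partial_j\Phi(s\tau x)\,ds\le3c_j .$$
By the Cauchy–Schwarz inequality, $\sum_jc_j|\eta_j|=O(\sqrt W)$. So $N^2=O(W)$, and replacing $H^r$ by $H^\tau$ changes $N$ by $O(|d|\sqrt W)$.

It remains to replace $H^\tau(z)$ by $H^\tau(\tau x)$. The matrix with entries $M_{jl}=-x_jx_l\,\partial_lH^\tau_j(v)$ is symmetric and nonnegative. Using $x_l\le2v_l/\tau$ and integrating by parts,
$$\sum_lM_{jl}\le\frac{2x_j}{\tau}\int_0^1s\Big(-\frac d{ds}\partial_j\Phi(sv)\Big)ds\le\frac2\tau J_j(v)\le\frac6\tau c_j .$$
The derivative of $\sum_jx_j\eta_jH_j^\tau(v)$ along the segment is $-\sum_{j,l}M_{jl}\,\eta_j(d+\eta_l)$. By the bound on the row sums, its absolute value is at most $(6/\tau)\big(|d|\sum_jc_j|\eta_j|+W\big)$. ∎

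**Lemma 9.** *Let $C>0$, $\rho\le1/(6C)$ and $\sqrt\delta\le1/(1201\,C)$. Then $\mathbb E\big[\sum_jc_j\eta_j-CW\big]\ge0$.*

*Proof.* The indicators $\mathbf 1[j\in S_k]$ are negatively associated [12]. That is, non-decreasing functions of disjoint sets of them have non-positive covariance.

Each $d_k$ is a non-increasing function of $S_k$, so the $d_k$ are pairwise negatively correlated. By (2), $\mathbb Ed_k^2\le300\delta$. Hence
$$\mathbb E\eta_j=\sqrt\delta\,\sigma_j,\qquad\mathbb E\eta_j^2\le\delta\sigma_j^2+1200\,\delta\sigma_j\le1201\,\delta\sigma_j,$$
and so $\mathbb E[\eta_j-C\eta_j^2]\ge0$.

The function $\eta-C\eta^2$ is non-decreasing on $[-3\rho,3\rho]$. Thus $\eta_j-C\eta_j^2$ is a non-decreasing function of the sets $S_k$ with $k\ne i$, while $c_j$ is a non-increasing function of $S_i$. Therefore $\mathbb E[c_j(\eta_j-C\eta_j^2)]\ge\mathbb Ec_j\cdot\mathbb E[\eta_j-C\eta_j^2]\ge0$. ∎

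We now add up gains and losses. Let $R=R(z)$. Given Step 1, this set contains each $j$ independently with probability $p_j$.

**Lemma 10.** *For suitable $\rho$ and $\delta$, we have $\mathbb E\,\psi(f(R))\ge U(\gamma)$.*

*Proof.* Note that $\psi'$ is $O(1)$-Lipschitz on $(-\infty,2]$. If $\mu>0.7$, then Lemma 5 gives $\mathbb E\psi(f(R))\ge\mathbb E\psi(f(R_0))\ge U(0.7)-O(\delta)\ge U(\gamma)$. So assume $\mu\le0.7$, and write $F=F(p)$.

We first bound the loss due to the randomness of $R$. For $y\in[0,2]$,
$$\psi(y)\ge\psi(F)+\psi'(F)(y-F)-\kappa(y-F)^2-O\big((y-F)^4+\mathbf 1[F<1/2]\big).$$
Indeed, if $F\ge1/2$ and $y\ge1/4$, this is Taylor's theorem. Otherwise the argument of the $O$-term is at least $4^{-4}$.

We have $p_j(1-p_j)\le\tau\mathbf 1[j\in S]+2\tau x_j$ and $p_j\le\mathbf 1[j\in S]+2\tau x_j$. Also $f(j\mid R-j)\le f(j\mid R_0-j)$, and the right side is independent of the event $j\in S$. We apply Lemma 5 conditionally on Step 1 and take expectations. This gives $\mathbb E(f(R)-F)^2\le3\tau Q$ and $\mathbb E(f(R)-F)^4=O(\delta Q)$. By the choice of $\tau$,
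$$\mathbb E\psi(f(R))\ge\mathbb E\psi(F)-Q/50-O(\delta Q)-O(\Pr[F<1/2]).\tag{3}$$

We next bound $F$. Let $\bar a=1-e^{-\bar s}\in[\gamma,0.76]$ and $\xi=Z+r-\bar s$. If $Y\le0.9$, then $a=1-e^{-(\bar s+\xi)}$. If $Y>0.9$, then $\xi>0.9$ and $a$ is bounded. In both cases
$$a-\bar a=e^{-\bar s}\xi+O(\xi^2),\qquad(a-\bar a)^2=O(\xi^2).$$
By Lemma 8, $F\ge a+N$. Hence $F<1/2$ implies $|a-\bar a+N|\ge0.1$, and
$$\psi(F)\ge U(\bar a)+U'(\bar a)(a-\bar a+N)-O\big((a-\bar a+N)^2\big).$$
By Lemma 7, $\mathbb E\xi=0$ and $\mathbb E\xi^2=O_\rho(\delta Q)$. Together with $N^2=O(W)$, inequality (3) becomes
$$\mathbb E\psi(f(R))\ge U(\bar a)-Q/50-O_\rho(\delta Q)+U'(\bar a)\,\mathbb EN-O(\mathbb EW).$$

By Lemma 8 and the inequality of arithmetic and geometric means,
$$U'(\bar a)N\ge U'(\bar a)\sum_jc_j\eta_j-d^2/5000-O(W),$$
and $\mathbb Ed^2/5000\le Q/50$ by (2). Since $U'\ge1$ on $(0,1]$, Lemma 7 gives
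$$U(\bar a)\ge U(\gamma)+e^{-1.4}Q/3\ge U(\gamma)+Q/13.$$
So there is a constant $C$, independent of $\rho$ and $\delta$, with
$$\mathbb E\psi(f(R))\ge U(\gamma)+\Big(\frac1{13}-\frac1{25}-O_\rho(\delta)\Big)Q+U'(\bar a)\,\mathbb E\Big[\sum_jc_j\eta_j-CW\Big].$$
Choose $\rho=\min(\tau^2/36,\,1/(6C))$ and then $\delta$ small enough. The second term is then nonnegative, and so is the third by Lemma 9. ∎

*Proof of Theorem 3.* By Lemmas 4 and 10, $\mathbb E\psi(f(A_i))\ge U(\gamma)$. It remains to show that $\psi$ and $U$ agree at $f(A_i)$.

For every outcome of Step 1 we have $p\ge\tau x/3$. Concavity along rays gives $F(p)\ge\tau\mu/3\ge\tau/6$. By Lemma 5, $\Gamma(p)\ge U(\tau/6)-O(\delta)$. The marginal values of $\psi\circ f$ are $O(\delta)$. So by Lemma 4 we always have
$$\psi(f(A_i))\ge U(\tau/6)-O(\delta)>U(\tau/12)$$
for small $\delta$. Thus $f(A_i)>\tau/12$. ∎

### 2.5 Polynomial Running Time

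We do not check all constraints (1), and the analysis does not need all of them. For each agent it uses (1) only on average over two distributions:

- In Lemma 7, $s$ is uniform in $[0,1]$ and $T$ contains each $j$ independently with probability $stx_{ij}$.
- In Lemma 8, we run Steps 1–3, choose $s$ uniformly in $[0,1]$, and take $T=R(sz_i)$.

A constraint is violated by at most $V_i=1$. So if it is violated with probability at most $\varepsilon$ under both distributions, the proofs go through with an additive loss of $O(\varepsilon)$. Sampling polynomially many sets therefore either yields a violated constraint, or shows with high probability that $(x,V)$ is good enough. In the second case we *accept* the point.

The quantities $\mu_i$, $Y_i$, $b_i$ and the derivatives in Lemma 4 are estimated by sampling, up to an additive error $\varepsilon'=\varepsilon/\mathrm{poly}(n,m)$. These errors cost $O(\varepsilon)$, for the following reasons.

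- The threshold $0.7$ may be replaced by any number in $[0.69,0.71]$, separately for each agent.
- By (2), the function $b\mapsto\mathbb E\operatorname{clip}(b-Z_i)$ has slope at least $1/2$ near its zero. So $b_i$ can be estimated.
- Lemma 6 holds for any values $d_k\in[-\rho,\rho]$. Errors of $O(\varepsilon')$ in the $d_k$ change the distribution of $R(sz_i)$ by $O(m\varepsilon')$ in total variation.
- Lemma 4 takes $O(nm)$ steps. With estimated derivatives, each step loses at most $2\varepsilon'$ more per agent.

All estimates are accurate with high probability.

*Proof of Theorem 1.* Let $\delta$ be the constant of Theorem 3 for $U=\ln$, and let $\delta_0=\delta/2$. We run the ellipsoid method to maximize $\sum_iw_i\ln V_i$ over the points of $P$ with $\nu_i\le\delta V_i$ for all $i$. At a center that violates an explicit or a sampled constraint, we cut with that constraint. At an accepted center, we cut with the gradient of the objective.

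Let $(x^*,V^*)$ be the point of Lemma 2. For small $\varepsilon$, the box
$$0\le x_{ij}-(1-\varepsilon)x^*_{ij}\le\varepsilon/n,\qquad(1-2\varepsilon)V_i^*\le V_i\le(1-\varepsilon)V_i^*$$
is feasible. After polynomially many steps some point of this box has been cut off, and only an objective cut can do this. So some accepted center has objective value at least $\ln\mathrm{OPT}-O(\varepsilon)$.

We round the best accepted center. The random variable $\ln\mathrm{OPT}-\ln\mathrm{NSW}(A)$ is nonnegative and has expectation at most $\ln(1/\gamma)+O(\varepsilon)$. By Markov's inequality, with probability $\Omega(\varepsilon)$ it exceeds this bound by at most $\varepsilon$. We repeat the rounding $O(1/\varepsilon)$ times, return the best allocation, and rescale $\varepsilon$. ∎

**Corollary 11.** *Fix a nonzero $\alpha\le1$ and consider the objective $\big(\sum_iw_if_i(A_i)^\alpha\big)^{1/\alpha}$. Under condition (L2) for this objective, Theorem 1 holds with a constant $\delta_0$ that depends on $\alpha$.*

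*Proof.* Use $U(y)=y^\alpha/\alpha$. The objective is concave and homogeneous in $V$, so the ellipsoid step is the same. Apply Markov's inequality to $\sum_iw_if_i(A_i)^\alpha$ if $\alpha<0$, and to $\mathrm{OPT}^\alpha$ minus this sum if $\alpha>0$. ∎

## 3 A Lower Bound on the Approximation Ratio

The known hardness result carries over to large markets. We use the following form of the theorem of Khot et al. [13], which was applied to Nash social welfare in [11]. For every $\varepsilon>0$, given $n$ explicitly described monotone submodular utilities and a number $V$, it is NP-hard to distinguish two cases:

- some allocation gives every agent utility at least $V$;
- every allocation has total utility at most $(\gamma+\varepsilon)nV$.

**Theorem 12.** *For every fixed $\delta>0$, it is NP-hard to approximate Nash social welfare in $\delta$-large markets within any constant factor below $e/(e-1)$, even for equal weights.*

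*Proof.* We may cap all utilities at $V$ and assume $f_i(G)=V$. Take $K=\lceil n/\delta\rceil$ disjoint copies of the items, and let each agent add up its utilities over the copies. The new market satisfies (L1). In the first case $\mathrm{OPT}\ge KV$. In the second case the arithmetic mean of the utilities is at most $(\gamma+\varepsilon)KV$, and hence so is the geometric mean. ∎

## 4 Additive Utilities

For additive utilities the ratio tends to $1$ as $\delta\to0$ [6]. In contrast to Theorem 1, the limit is not attained at any positive $\delta$. A utility cap replaces an additive utility $f_i$ by the minimum of $f_i$ and the cap.

**Theorem 13.** *There is a constant $c>0$ with the following property for every fixed $\delta\in(0,1]$. Given a market with equal weights and additive utilities, and a number $L$ with $\nu_i\le\delta L/2$ for all $i$, it is NP-hard to distinguish $\mathrm{OPT}=L$ from $\mathrm{OPT}\le e^{-c\delta^2}L$. With utility caps, the same holds with $e^{-c\delta}$. The hard markets are $\delta$-large.*

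*Proof.* We adapt a reduction of Lenstra et al. [14]. Petrank [16] showed that for some $\beta>0$ the following is NP-hard. Given $n$ triples on $3q$ elements, with $q\le n\le3q$, decide whether there are $q$ disjoint triples or at most $(1-\beta)q$.

Let $B=\lceil6/\delta\rceil$ and $L=2B+6$. There is one agent for each triple, and there are three kinds of items.

- Each element is an item. It is worth $2$ to the triples that contain it and $0$ to the others.
- There are $n-q$ fillers, each worth $6$ to everyone.
- Each agent has $B$ personal items, worth $2$ to it and $1$ to the others.

In the version with caps, every cap is $L$. Without caps, (L1) holds because $f_i(G)\ge nB$. With caps, an agent with utility below $B$ could take back a personal item from its holder, or exchange one of its items for it. Repeating such exchanges shows that (L2) holds, but it is simpler to make personal items worthless to the others in this version. Then some optimal allocation gives every agent at least $2B$, and (L2) is immediate. We use this variant when there are caps.

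The nominal values $2$, $6$ and $2$ of the three kinds sum to $nL$. So $\mathrm{OPT}\le L$, with equality if there are $q$ disjoint triples.

Suppose there are at most $(1-\beta)q$ disjoint triples, and fix an allocation with uncapped utilities $u_i$. Let $E=nL-\sum_iu_i$, and let $D$ be the number of agents with $u_i\ne L$. At most $E$ items are held below their nominal value. So all but $D+2E$ agents hold exactly their personal items together with either one filler or their three elements. At most $(n-q)+(1-\beta)q$ agents can do so. Hence $D+2E\ge\beta q\ge\beta n/3$.

For $y>-1$ with $|y|\ge1/L$ we have $\ln(1+y)\le y-1/(4L^2)$. Without caps, therefore,
$$\sum_i\ln(u_i/L)\le-\frac EL-\frac D{4L^2}\le-\frac{\beta n}{12L^2}.$$
With caps,
$$\sum_i\ln\frac{\min(u_i,L)}L\le-\frac1L\sum_i\max(L-u_i,0)\le-\frac{D+E}{2L}\le-\frac{\beta n}{12L}.$$
Since $L=O(1/\delta)$, the claims follow. ∎
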